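\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity of Private Information Retrieval\\ with Entangled and Colluding Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quantum private information retrieval (QPIR), $N$ databases store the same $K$ classical messages and share an entangled state. A user sends classical queries, receives quantum answers, and must recover one message without letting any $T$ databases learn which one. The capacity is the largest number of desired bits obtainable per downloaded qubit. It is known to be $1$ when $T\le N/2$. When a majority may collude, it was known under the additional requirement that the other messages stay secret from the user. We remove this requirement and show that for every $K$ and every $T>N/2$ the capacity is
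$$\frac{N-T}{N}+\frac{T}{N}\left(1+r+\cdots+r^{K-1}\right)^{-1},\qquad r=\frac{2T-N}{T}.$$
The scheme has zero error. The converse allows arbitrary shared states, arbitrary local operations and vanishing error. We also treat robust QPIR, in which an unknown set of $N$ out of $M$ databases responds. We find its capacity for all $K$ when $T\le M/2$, and for all $K$ outside an explicit bounded interval when $T>M/2$. Unlike its classical counterpart, this capacity depends on $M$.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) lets a user read one record from replicated databases while hiding which record was read \cite{CGKS}. For long records the cost is dominated by the download, and the best ratio of retrieved to downloaded information is called the capacity. Sun and Jafar determined it for non-colluding databases \cite{SJ1}, and then for $K$ messages and $N$ databases of which any $T$ may collude \cite{SJ2}. The latter capacity is
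\begin{equation}\label{eq:classical}
\left(1+T/N+\cdots+(T/N)^{K-1}\right)^{-1}.
\end{equation}
They also showed that it is unchanged if the $N$ responding databases are an unknown subset of $M$ databases.

Song and Hayashi asked what becomes of these limits when the databases share entanglement and answer with quantum systems \cite{SH1,SH2,SH3}. They proved that the capacity of \emph{symmetric} $T$-private QPIR, in which the undesired messages must be hidden from the user, is $\min\{1,2(N-T)/N\}$ \cite{SH3}. No rate exceeds $1$, so this also settles ordinary QPIR for $T\le N/2$. For $T>N/2$ it does not. Indeed, they point out that their formula can be smaller than the classical capacity (\ref{eq:classical}). Later work obtained capacity results for restricted classes of schemes with coded storage \cite{ASH}, and schemes that tolerate unresponsive or Byzantine databases \cite{HS,LJ}. To our knowledge, the quantum counterpart of (\ref{eq:classical}) has remained unknown, even for two messages and three databases.

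In this work we determine it for all $K$, $N$ and $T$. Whenever $K\ge2$ and $N/2<T<N$, it is strictly larger than both (\ref{eq:classical}) and $2(N-T)/N$. We then turn to unresponsive databases. A database that fails to respond keeps its share of the entangled state, and this appears as noise in the other answers. Robustness therefore has a price, and for some parameters the best scheme uses no entanglement at all. We determine the robust capacity except on a bounded interval of values of $K$, where we obtain only bounds.

Several ingredients come from earlier work. The layered query structure and the message-by-message converse are due to \cite{SJ1,SJ2}. The use of a stabilizer state as a linear many-to-one channel is due to \cite{SH3}, and was abstracted as the $N$-sum box in \cite{box}. That an additive channel can make privacy free was observed in \cite{BUmac}. Averaging quantum entropy inequalities over subsets is familiar from proofs of the quantum Singleton bound \cite{GHW}. Two steps are new. In the scheme, we split the entangled state into two channels of unequal dimension, one invisible to a coalition and one partly visible, and we adapt the layered queries to the second. In the converse, we run the induction on the entropy of $T$ answers \emph{minus} the entropy of $N-T$ answers. The classical induction is unavailable, because a quantum system can have less entropy than one of its parts.

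{\it Notation: We write $[a:b]=\{a,\ldots,b\}$, which is empty if $a>b$, and $x^+=\max\{x,0\}$. A set used as a subscript selects a subcollection, as in $W_\cS$. The rows of a matrix $\Psi$ indexed by $\cT$ form $\Psi[\cT,:]$. Logarithms are binary and $0^0=1$. Throughout,
$$\gamma(x)=\left(1+x+\cdots+x^{K-1}\right)^{-1},\qquad 0\le x\le 1.$$}

\section{Problem Statement}
\subsection{$T$-private QPIR}
We use the model of \cite{SH3} without database secrecy. The messages $W_1,\ldots,W_K$ are independent, and each is uniform on a set of size $2^L\ge 2$. Each of $N$ databases stores all of them. Database $n$ also holds a finite-dimensional quantum system $B_n$. The joint state of $B_1,\ldots,B_N$ is chosen by the designer, and does not depend on the messages, the queries or the desired index. The user holds no part of it.

To retrieve $W_\theta$, the user draws classical queries $Q^{[\theta]}=(Q_1^{[\theta]},\ldots,Q_N^{[\theta]})$ from finite sets, independently of the messages. Database $n$ applies to $B_n$ a quantum channel determined by its query and the messages, and returns the output system $A_n$. The dimension of $A_n$ is finite. It may depend on the query to database $n$, but not on the messages. The user performs a measurement, chosen according to $\theta$ and $Q^{[\theta]}$, and obtains an estimate $\widehat W$. For a given $T\in[1:N]$ we require
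\begin{align}
&\text{[Correctness]}&&\Pr(\widehat W\ne W_\theta)\le\epsilon\quad\text{for every }\theta,\label{eq:corr}\\
&\text{[Privacy]}&&\text{the law of }Q_\cT^{[\theta]}\text{ does not depend on }\theta,\text{ whenever }|\cT|=T.\label{eq:priv}
\end{align}
Since the shared state is independent of the queries and of $\theta$, condition (\ref{eq:priv}) protects $\theta$ whatever the coalition does with its quantum systems.

Let $d$ be the average over the databases of $\mathbb{E}\log\dim A_n$. By (\ref{eq:priv}), it does not depend on $\theta$. The rate of the scheme, in bits per qubit, is
\begin{equation}\label{eq:rate}
R=\frac{L}{Nd}.
\end{equation}
A rate is achievable if for every $\epsilon>0$ some scheme has at least that rate. The capacity $C$ is the supremum of the achievable rates.

\subsection{Robust $T$-private QPIR}
Now there are $M\ge N$ entangled databases, and all of them are queried. The user receives the answers of a set $\cN$ of $N$ databases, and may choose the measurement according to $\cN$. The shared state, the queries and the operations of the databases do not depend on $\cN$. Condition (\ref{eq:corr}) must hold for every $\cN$, and (\ref{eq:priv}) for every $T$ of the $M$ databases. The rate is still (\ref{eq:rate}), with $d$ averaged over all $M$ databases, so that $Nd$ is the download averaged over $\cN$. Our schemes have answers of equal size, so the results also hold for the worst-case download.

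We write $E=M-N$, and $\cE=[1:M]\setminus\cN$ for the set of missing databases.

\section{Main Result: Capacity of $T$-Private QPIR}
\begin{theorem}\label{thm:main}
The capacity of $T$-private QPIR with $K$ messages and $N$ databases is
\begin{equation}\label{eq:main}
C=\frac{N-T}{N}+\frac{T}{N}\left(1+r+\cdots+r^{K-1}\right)^{-1},\qquad r=\frac{(2T-N)^+}{T}.
\end{equation}
It is achieved with zero error.
\end{theorem}

For $T\le N/2$ this is the value $1$ found in \cite{SH3}. For $T=N$ it is $1/K$. For $N/2<T<N$ it can be written as
$$C=\frac{N-T}{N}\left(1+\frac{1}{1-r^K}\right).$$
It therefore exceeds the symmetric capacity $2(N-T)/N$ for every $K$, and converges to it as $K\to\infty$. It also exceeds (\ref{eq:classical}) for every $K\ge2$.\footnote{Let $\rho=T/N$. We need $\frac1{1-\rho^K}-\frac1{1-r^K}<1$. For $0\le x<1$ we have $\frac1{1-x^K}=\frac1{K(1-x)}+\frac1K\sum_{i=1}^{K-1}\frac{1-x^i}{1-x^K}$, and the last term lies in $(0,1-\frac1K]$. The claim follows because $\frac1{1-\rho}-\frac1{1-r}=1$.} The improvement over the better of these two earlier rates tends to a factor $3/2$ when $T=N-1$, $K=\lceil N\ln 2\rceil$ and $N\to\infty$. Some small cases are listed below.
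$$\begin{array}{|c|c|c|c|}\hline
(K,N,T)&\text{classical \cite{SJ2}}&\text{symmetric quantum \cite{SH3}}&\text{Theorem \ref{thm:main}}\\\hline
(2,3,2)&3/5&2/3&7/9\\
(3,3,2)&9/19&2/3&5/7\\
(2,4,3)&4/7&1/2&7/10\\\hline
\end{array}$$

The next theorem concerns unresponsive databases.

\begin{theorem}\label{thm:robust}
Let $C$ be the capacity of robust $T$-private QPIR. Put $\rho=T/N$ and $R_c=\gamma(\rho)$. If $T\le M/2$, then
\begin{equation}\label{eq:minority}
C=\max\left\{R_c,\ \frac{N-E}{N}\right\}.
\end{equation}
If $T>M/2$, put
$$R_e=\frac{N-T}{N}+\frac{T-E}{N}\,\gamma\!\left(\frac{2T-M}{T-E}\right).$$
Then
\begin{align}
C&=R_e&&\text{if }K(N-T)\ge M-T,\label{eq:many}\\
C&=R_c&&\text{if }\rho^K\ge T/M.\label{eq:few}
\end{align}
If neither condition holds, then $\max\{R_c,R_e\}\le C\le(2-\rho^KM/T)R_c$. All the lower bounds are achieved with zero error.
\end{theorem}

For example, with $K=2$, $N=4$ and $T=3$, the capacity is $7/10$ for $M=4$, $7/12$ for $M=5$, and the classical value $4/7$ for all $M\ge6$. The only undetermined cases are those with $M/2<T<N$ and
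\begin{equation}\label{eq:window}
\frac{\log(M/T)}{\log(N/T)}<K<\frac{M-T}{N-T}.
\end{equation}
There are no such cases if $E\le N-T$. As $K\to\infty$, the capacity tends to $\max\{N-T,N-E\}/N$ for $T\le M/2$, and to $2(N-T)/N$ for $T>M/2$.

Suppose finally that up to $B$ of the $N$ responding databases are Byzantine, meaning that an arbitrary unknown channel acts jointly on their answers, as in \cite{LJ}. The following is the quantum counterpart of the result of \cite{BUbyz}.

\begin{corollary}\label{cor:byz}
Let $N-2B\ge T$, and suppose that Theorem \ref{thm:robust} determines the capacity $C'$ for $N-2B$ responding databases out of $M$. Then the zero-error capacity with $N$ responding databases, up to $B$ of them Byzantine, is $\frac{N-2B}{N}\,C'$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
The scheme has two parts. We first turn an entangled state into a pair of classical linear channels, and then design private queries for such channels. We allow $M\ge N$ in the lemmas, since Theorem \ref{thm:robust} will need this. For Theorem \ref{thm:main}, take $M=N$ and $\cE=\emptyset$.

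Let $p$ be a prime. A \emph{sum channel of dimension $t$} is given by a matrix $\Lambda\in\F_p^{t\times M}$, $t\le M$, in which every $t$ columns are linearly independent. In one use of the channel, database $n$ inputs $u_n\in\F_p$, and the user learns $\Lambda u$ modulo the span of the columns indexed by $\cE$. Vandermonde matrices provide such a $\Lambda$ for every $t$ when $p\ge M$. The first lemma is a form of the constructions in \cite{SH3,box,LJ}.

\begin{lemma}\label{lem:box}
Let $\Lambda$ define a sum channel of dimension $T$. There is a shared state with which one $p$-dimensional answer per database implements one use of this channel together with one use of a sum channel of dimension $M-T$.
\end{lemma}

{\it Proof:} Let $\cC=\ker\Lambda$, and let the rows of $\Lambda'\in\F_p^{(M-T)\times M}$ be a basis of $\cC$. No nonzero word of $\cC$ vanishes on $M-T$ positions, because every $T$ columns of $\Lambda$ are independent. Hence every $M-T$ columns of $\Lambda'$ are independent.

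The databases share $|\cC|^{-1/2}\sum_{c\in\cC}|c_1\rangle\cdots|c_M\rangle$. Let $\omega=e^{2\pi i/p}$, $\mathsf X|a\rangle=|a+1\rangle$ and $\mathsf Z|a\rangle=\omega^a|a\rangle$. On inputs $(u_n,v_n)$, database $n$ applies $\mathsf X^{u_n}\mathsf Z^{v_n}$. The joint state becomes
$$|u,v\rangle=|\cC|^{-1/2}\sum_{c\in\cC}\omega^{v\cdot c}|c+u\rangle.$$
If $\Lambda u\ne\Lambda\tilde u$, then $|u,v\rangle$ and $|\tilde u,\tilde v\rangle$ have disjoint supports. Otherwise their inner product is, up to a phase, $|\cC|^{-1}\sum_{c\in\cC}\omega^{(v-\tilde v)\cdot c}$. This is $1$ if $\Lambda'v=\Lambda'\tilde v$, and $0$ if not. So a projective measurement reveals $(\Lambda u,\Lambda'v)$.

If the systems in $\cE$ are missing, the user substitutes maximally mixed systems and performs the same measurement. Replacing a system by a maximally mixed one has the same effect as applying $\mathsf X^a\mathsf Z^b$ to it with uniform $a,b$. The outcome is therefore $(\Lambda(u+u'),\Lambda'(v+v'))$ for some $u',v'$ supported on $\cE$.\QED

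\medskip
Next we identify what a coalition learns when the user requests a linear function through a sum channel of dimension $t>E$. Put
$$\mu=t-E,\qquad \nu=(t-M+T)^+.$$
We have $\nu\le\mu$, because $T\le N$. For each $\cE$, fix $P_\cE\in\F_p^{\mu\times t}$ whose kernel is the span of the columns of $\Lambda$ indexed by $\cE$. The user observes $P_\cE\Lambda u$. For each set $\cT$ of size $T$, fix $V_\cT\in\F_p^{\nu\times t}$ whose kernel is the span of the columns \emph{outside} $\cT$. Both matrices have full row rank.

\begin{lemma}\label{lem:lift}
Let $\Phi\in\F_p^{t\times\ell}$, and let $\Psi\in\F_p^{M\times\ell}$ be uniform among the solutions of $\Lambda\Psi=\Phi$. Then the law of $\Psi[\cT,:]$ depends on $\Phi$ only through $V_\cT\Phi$.
\end{lemma}

{\it Proof:} A linear image of the uniform law on an affine space is uniform on the image. Let $\Lambda_\cT$ consist of the columns indexed by $\cT$. A matrix $Y$ is a possible value of $\Psi[\cT,:]$ exactly when each column of $\Phi-\Lambda_\cT Y$ lies in the span of the columns outside $\cT$. This says that $V_\cT\Lambda_\cT Y=V_\cT\Phi$.\QED

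\medskip
Thus the user can obtain the channel output $\Phi W$ by sending row $n$ of $\Psi$ to database $n$, which inputs $\Psi[n,:]W$. The user receives $\mu$ linear combinations, while a coalition can identify only $\nu$. We call $V_\cT\Phi$ the \emph{view} of the coalition.

\subsection{$K=2$ Messages, $N=3$ Databases, $T=2$ Colluding Databases}
Here (\ref{eq:main}) gives $C=\frac13+\frac23\left(1+\frac12\right)^{-1}=\frac79$.

\subsubsection{Query Structure}
Take $p=2$ and the state $(|000\rangle+|111\rangle)/\sqrt2$. One copy gives the two channel outputs
$$(y_1,y_2)=(u_1+u_3,\ u_2+u_3)\qquad\text{and}\qquad v_1+v_2+v_3.$$
We use three copies, so the download is $9$ qubits. Each message has $7$ bits.

The second channel has $\nu=0$. Its three uses deliver three desired bits, and no coalition learns anything from the corresponding queries. The first channel has $\mu=2$ and $\nu=1$. The coalitions $\{2,3\}$, $\{1,3\}$ and $\{1,2\}$ see the coefficients of $y_1$, $y_2$ and $y_1+y_2$, respectively. Its first use will involve only $W_1$, its second only $W_2$, and its third both messages.

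\subsubsection{Specialization}
Suppose $W_1$ is desired. Apply independent uniform invertible $4\times4$ matrices to the remaining four bits of $W_1$ and of $W_2$, and call the results $a_{[1:4]}$ and $b_{[1:4]}$. The user requests the following outputs.
$$\begin{array}{|c|c|c||c|}\hline
\text{use}&y_1&y_2&y_1+y_2\\\hline
1&a_1&a_2&a_1+a_2\\
2&b_1&b_2&b_1+b_2\\
3&a_3+b_2&a_4+b_1+b_2&a_3+a_4+b_1\\\hline
\end{array}$$
The second use supplies $b_1$ and $b_2$, so the user recovers $a_{[1:4]}$. Each of the last three columns is the view of one coalition. It contains two linearly independent combinations of each message, so their coefficients form a uniformly random independent pair for each message. If $W_2$ is desired, exchange the roles of the two messages and of the first two uses. The views have the same law, so the scheme is private. It retrieves $3+4=7$ bits from $9$ qubits.

\subsection{Arbitrary $K$, $N$ and $T$}
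\begin{lemma}\label{lem:scheme}
Let $p>2^{M+1}M^K$. Over any sum channel of dimension $t>E$ there is a zero-error robust $T$-private scheme that retrieves $\mu\,\gamma(\nu/\mu)$ symbols of $\F_p$ per channel use.
\end{lemma}
We prove the lemma in the next two subsections.

\subsubsection{Query Structure}
Each message is a vector of $\ell=\mu^K$ symbols. The channel uses are divided into blocks, one for each nonempty $\cK\subseteq[1:K]$. Block $\cK$ involves only the messages in $\cK$ and consists of $\beta_{|\cK|}$ uses, where
$$\beta_j=(\mu-\nu)^{j-1}\nu^{K-j}.$$
This allocation does not depend on $\theta$. It follows that of \cite{SJ2}, with $(\mu,\nu)$ in place of $(N,T)$. From the definition and the binomial theorem,
\begin{equation}\label{eq:count}
\nu(\beta_j+\beta_{j+1})=\mu\beta_j\ \ (j<K),\qquad
\sum_{\cK\ni k}\beta_{|\cK|}=\mu^{K-1},\qquad
\sum_{\cK\neq\emptyset}\beta_{|\cK|}=\sum_{i=0}^{K-1}\mu^{K-1-i}\nu^i.
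\end{equation}
The last sum is $\mu^{K-1}/\gamma(\nu/\mu)$. So the scheme retrieves $\mu\gamma(\nu/\mu)$ symbols per use, as required.

For each use $i$ in block $\cK$ and each $k\in\cK$, the user chooses a matrix $\Phi_{i,k}\in\F_p^{t\times\ell}$ as described below. The user then draws $\Psi_{i,k}$ as in Lemma \ref{lem:lift}, independently over $(i,k)$. The query to database $n$ consists of the $n$-th rows of all the $\Psi_{i,k}$. In use $i$, this database inputs $\sum_{k\in\cK}\Psi_{i,k}[n,:]W_k$, so the user observes $P_\cE\sum_{k\in\cK}\Phi_{i,k}W_k$.

\subsubsection{Specialization}
We fix public matrices $\Gamma_0,\ldots,\Gamma_{K-1}$. The matrix $\Gamma_0$ has size $t\mu^{K-1}\times\ell$. For $j\ge1$, the matrix $\Gamma_j$ has size $t(\beta_j+\beta_{j+1})\times\mu\beta_j$. Its first $t\beta_j$ rows form $\Gamma'_j$, and the remaining rows form $\Gamma''_j$. With $I$ denoting an identity matrix of the appropriate size, we require for all $\cE$ and $\cT$ that
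\begin{itemize}
\item[(i)] $(I\otimes P_\cE)\Gamma_0$ and every $(I\otimes P_\cE)\Gamma'_j$ are invertible;
\item[(ii)] $(I\otimes V_\cT)\Gamma_j$ has full row rank for every $j\in[0:K-1]$.
\end{itemize}
Conditions on matrices with no rows are vacuous. The matrices in (i) are square. By (\ref{eq:count}), those in (ii) have no more rows than columns. In every product the left factor has full row rank, so a maximal minor is a nonzero polynomial of degree at most $\ell\le M^K$ in the entries of $\Gamma_j$. There are at most $2^{M+1}$ conditions for each $j$. The product of the corresponding minors is a nonzero polynomial of degree less than $p$, so it does not vanish everywhere over $\F_p$. Hence such matrices exist.

The user draws independent uniform invertible matrices $S_1,\ldots,S_K\in\F_p^{\ell\times\ell}$, and chooses the $\Phi_{i,k}$ as follows.
\begin{itemize}
\item \emph{Desired message.} The matrices $\Phi_{i,\theta}$, stacked over all $\mu^{K-1}$ uses that involve $W_\theta$, equal $\Gamma_0S_\theta$.
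\item \emph{Undesired message $k$.} To each $\cK$ with $k\in\cK$ and $\theta\notin\cK$, assign a fixed set of $\mu\beta_{|\cK|}$ rows of $S_k$, forming a matrix $S_{k,\cK}$. Different sets $\cK$ receive disjoint rows. This is possible because, by (\ref{eq:count}), the total is $\nu\mu^{K-1}\le\ell$. The matrices $\Phi_{i,k}$, stacked over block $\cK$ and then over block $\cK\cup\{\theta\}$, equal $\Gamma_{|\cK|}S_{k,\cK}$.
\end{itemize}

To check correctness, take a nonempty $\cK$ with $\theta\notin\cK$, let $j=|\cK|$, and put $z=\sum_{k\in\cK}S_{k,\cK}W_k$. Block $\cK$ delivers $(I\otimes P_\cE)\Gamma'_jz$, which determines $z$ by (i). The undesired messages contribute $(I\otimes P_\cE)\Gamma''_jz$ to block $\cK\cup\{\theta\}$, and the user subtracts this. After doing so for all $\cK$, the user holds $(I\otimes P_\cE)\Gamma_0S_\theta W_\theta$, which determines $W_\theta$ by (i).

To check privacy, fix $\cT$. For each message $k$, stack the views $V_\cT\Phi_{i,k}$ over all uses that involve $W_k$. By (ii), the result is a fixed $\nu\mu^{K-1}\times\ell$ matrix of full row rank, multiplied on the right by $S_k$. It is therefore uniform over all matrices of that size and rank, whether or not $k=\theta$. These $K$ matrices are independent, so their joint law does not depend on $\theta$. By Lemma \ref{lem:lift}, neither does the law of $Q^{[\theta]}_\cT$. This proves Lemma \ref{lem:scheme}.\QED

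\subsubsection{Rate}
Split each message into two parts, one for each channel of Lemma \ref{lem:box}. Run Lemma \ref{lem:scheme} on both channels, repeating each scheme until the numbers of uses agree. Every run uses fresh randomness, so the combined scheme is $T$-private.

Let $M=N$. The channel of dimension $N-T$ has $\nu=0$ and delivers $N-T$ symbols per use; it is absent if $T=N$. The channel of dimension $T$ has $\nu/\mu=r$ and delivers $T\gamma(r)$ symbols per use. One use of both costs $N$ systems of dimension $p$. The rate is therefore (\ref{eq:main}).

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:con}
We write $H$ for von Neumann entropy and $H(X|Y)=H(XY)-H(Y)$. Classical variables are treated as diagonal quantum systems. Besides the Holevo bound and $0\le H(X)\le\log\dim X$, we need the following two inequalities \cite{LR,NC}.

\begin{theorem}[Strong subadditivity and weak monotonicity]\label{thm:ssa}
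For every state on three finite-dimensional systems $X,Y,Z$,
$$H(X|YZ)\le H(X|Y)\qquad\text{and}\qquad H(X|Y)+H(X|Z)\ge0.$$
\end{theorem}

Fix a scheme with $M\ge N$ databases and error $\epsilon\le1/2$. Put $L_\epsilon=(1-\epsilon)L-H_b(\epsilon)$, where $H_b$ is the binary entropy. Since $L\ge1$, we have $L_\epsilon/L\to1$ uniformly as $\epsilon\to0$. It is therefore enough to bound $L_\epsilon/(Nd)$.

For $\cS\subseteq[1:K]$ and $j\in[0:M]$, define
$$h^{[\theta]}_\cS(j)=\binom{M}{j}^{-1}\sum_{|\cJ|=j}H\big(A_\cJ\,\big|\,W_\cS,Q^{[\theta]}\big),$$
evaluated in the execution with desired index $\theta$. For $j\ge1$, let $\Delta^{[\theta]}_\cS(j)=h^{[\theta]}_\cS(j)-h^{[\theta]}_\cS(j-1)$. These increments may be negative.

\begin{lemma}\label{lem:ent}
The following hold for all $\theta$ and $\cS$.
\begin{enumerate}
\item[(a)] For $j\le T$, the quantity $h^{[\theta]}_\cS(j)$ does not depend on $\theta$.
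\item[(b)] $d\ge\Delta^{[\theta]}_\cS(1)\ge\Delta^{[\theta]}_\cS(2)\ge\cdots\ge\Delta^{[\theta]}_\cS(M)$.
\item[(c)] $\Delta^{[\theta]}_\cS(j)+\Delta^{[\theta]}_\cS(M+1-j)\ge0$. In particular, the increments have a nonnegative sum over every interval of the form $[a+1:M-a]$.
\item[(d)] If $\theta\notin\cS$, then $h^{[\theta]}_\cS(N)\ge L_\epsilon+h^{[\theta]}_{\cS\cup\{\theta\}}(N)$.
\end{enumerate}
\end{lemma}

{\it Proof:} (a) The channels of the databases outside $\cJ$ preserve trace. Hence, given all messages and queries, the state of $A_\cJ$ depends only on the messages and on $Q_\cJ^{[\theta]}$. The messages are independent of the queries, so $H(A_\cJ|W_\cS,Q^{[\theta]})$ is the expectation of a fixed function of $Q^{[\theta]}_\cJ$. Now apply (\ref{eq:priv}).

(b), (c) The increment $\Delta^{[\theta]}_\cS(j)$ is the average of $H(A_n|A_\cJ,W_\cS,Q^{[\theta]})$ over all $\cJ$ of size $j-1$ and all $n\notin\cJ$. The dimension bound gives $\Delta^{[\theta]}_\cS(1)\le d$, and strong subadditivity gives the rest of (b). For (c), split the databases other than $n$ into sets of sizes $j-1$ and $M-j$. Apply weak monotonicity with $X=A_n$ for each value of $(W_\cS,Q^{[\theta]})$, and average.

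(d) The difference $h^{[\theta]}_\cS(N)-h^{[\theta]}_{\cS\cup\{\theta\}}(N)$ is the average over $\cN$ of $I(W_\theta;A_\cN|W_\cS,Q^{[\theta]})$. Each term is at least $L_\epsilon$, by the Holevo bound and Fano's inequality.\QED

\medskip
In view of (a), we omit the superscript when $j\le T$. For the rest of this section, $M=N$.

\subsection{$T\le N/2$ Colluding Databases}
Parts (d) and (b) give $L_\epsilon\le h^{[1]}_\emptyset(N)\le Nd$. Hence $C\le1$.

\subsection{$T>N/2$ Colluding Databases}
Put $s=N-T$, so that $s<T$ and $r=(T-s)/T$. For $m\in[0:K]$, write $h_m$ and $\Delta_m$ for the quantities with $\cS=[1:m]$. Define
$$x_m=h_m(T)-h_m(s)=\sum_{j=s+1}^{T}\Delta_m(j).$$
By (a), $x_m$ does not depend on the desired index. By (c) and (b),
\begin{equation}\label{eq:ends}
x_K\ge0,\qquad x_0\le(T-s)d=rTd.
\end{equation}
We claim that $x_m$ bounds the entropy of all the answers from both sides. For every $\theta$,
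\begin{equation}\label{eq:sandwich}
x_m\ \le\ h^{[\theta]}_m(N)\ \le\ sd+\frac{x_m}{r}.
\end{equation}
For the lower bound, use (c) to compare the last $s$ increments with the first $s$:
$$h_m^{[\theta]}(N)-h_m(T)=\sum_{j=T+1}^N\Delta_m^{[\theta]}(j)\ge-\sum_{j=1}^{s}\Delta_m(j)=-h_m(s).$$
For the upper bound, the first $s$ increments sum to at most $sd$. The remaining $T$ increments are nonincreasing, and the first $T-s$ of them sum to $x_m$. Hence all $T$ of them sum to at most $\frac{T}{T-s}x_m=x_m/r$.

Now apply (d) with $\theta=m$ and $\cS=[1:m-1]$. Together with (\ref{eq:sandwich}), it gives
$$sd+\frac{x_{m-1}}{r}\ \ge\ h^{[m]}_{m-1}(N)\ \ge\ L_\epsilon+h^{[m]}_m(N)\ \ge\ L_\epsilon+x_m.$$
Multiply by $r^{m-1}$ and sum over $m\in[1:K]$. The terms $x_1,\ldots,x_{K-1}$ cancel, and (\ref{eq:ends}) yields
$$(L_\epsilon-sd)\left(1+r+\cdots+r^{K-1}\right)\le\frac{x_0}{r}-r^{K-1}x_K\le Td.$$
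Therefore $L_\epsilon/(Nd)\le s/N+(T/N)\gamma(r)$, which proves Theorem \ref{thm:main}.\QED

\section{Proof of Theorem \ref{thm:robust}}
For $M=N$ the statement follows from Theorem \ref{thm:main}, so assume $M>N$. We keep the notation $s=N-T$, and note that $M-T=E+s$.

\subsection{Achievability}
Sending classical symbols is a sum channel of dimension $M$, with $\Lambda=I$, $\mu=N$ and $\nu=T$. Lemma \ref{lem:scheme} then gives the rate $R_c$, as in \cite{SJ2}.

Suppose $T\le M/2$. If $E\ge T$, then $(N-E)/N\le1-\rho\le R_c$ and there is nothing more to prove. If $E<T$, then both channels of Lemma \ref{lem:box} have dimension greater than $E$ and have $\nu=0$. Together they deliver $(T-E)+(M-T-E)=N-E$ symbols per use.

Suppose $T>M/2$, so that $T>M-T\ge E$. The channel of dimension $M-T$ has $\nu=0$ and delivers $s$ symbols per use; it is left unused if $s=0$. The channel of dimension $T$ has $\mu=T-E$ and $\nu=2T-M$. Together they achieve $R_e$.

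\subsection{Two Further Entropy Inequalities}
The converse must account for how much entanglement the scheme uses. We measure this through the entropy that remains once all messages are known. Put $\cS^*=[1:K]$ and
$$T_0=\min\{T,M-T\}\ge1,\qquad b=(T_0-E)^+,\qquad e=\frac{h_{\cS^*}(T_0)}{T_0}\in[0,d].$$

\begin{lemma}\label{lem:rob}
We have $h_{\cS^*}(T)\ge T_0e$. Moreover, $h^{[\theta]}_\cS(N)\ge h_\cS(T)-be$ for all $\theta$ and $\cS$.
\end{lemma}

{\it Proof:} The first claim is an equality if $T_0=T$. Otherwise it follows from Lemma \ref{lem:ent}(c), applied to the interval $[M-T+1:T]$.

For the second, abbreviate $\delta_j=\Delta^{[\theta]}_{\cS^*}(j)$. Conditioning on more messages cannot increase a conditional entropy, by strong subadditivity. Hence $\Delta^{[\theta]}_\cS(j)\ge\delta_j$, and it suffices to prove
\begin{equation}\label{eq:neg}
\sum_{j=T+1}^N\delta_j\ \ge\ -\sum_{j=E+1}^{T_0}\delta_j\ \ge\ -be.
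\end{equation}
The second inequality holds because $\delta_1,\ldots,\delta_{T_0}$ are nonincreasing with mean $e$. For the first, we use Lemma \ref{lem:ent}(c) and the reflection $j\mapsto M+1-j$.
\begin{itemize}
\item If $T\ge M/2$, then $[T+1:N]$ reflects onto $[E+1:M-T]=[E+1:T_0]$.
\item If $E<T<M/2$, then $N>M-T$. The sum over $[T+1:M-T]$ is nonnegative, and $[M-T+1:N]$ reflects onto $[E+1:T]=[E+1:T_0]$.
\item If $T<M/2$ and $E\ge T$, then the middle sum in (\ref{eq:neg}) is empty, and $[T+1:N]$ is an initial segment of $[T+1:M-T]$. A nonincreasing sequence with nonnegative sum has nonnegative initial sums.\QED
\end{itemize}

\subsection{Converse for $T\le M/2$, and for Small $K$}
Let $y_m=h_{[1:m]}(T)$. Lemma \ref{lem:ent}(b) gives $h^{[\theta]}_\cS(N)\le h_\cS(T)/\rho$. Combining this with Lemma \ref{lem:ent}(d) and Lemma \ref{lem:rob}, we obtain
$$\frac{y_{m-1}}{\rho}\ge L_\epsilon-be+y_m,\qquad m\in[1:K].$$
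Multiply by $\rho^{m-1}$ and sum. Since $y_0\le Td$ and $y_K\ge T_0e$,
\begin{equation}\label{eq:affine}
L_\epsilon\le be+\gamma(\rho)\left(Nd-\rho^{K-1}T_0e\right).
\end{equation}
The right side is affine in $e$, so it is largest at $e=0$ or at $e=d$. At $e=0$ it equals $NdR_c$. To evaluate it at $e=d$, we use the identity $N\gamma(\rho)(1-\rho^K)=s$.

If $T\le M/2$, then $T_0=T$, and the value at $e=d$ is $(b+s)d=\max\{s,N-E\}\,d$. Since $s/N\le R_c$, this proves (\ref{eq:minority}).

If $T>M/2$, then $T_0=M-T$ and $b=s$. The value at $e=d$ is
$$NdR_c\left((1-\rho^K)+1-\rho^K\,\frac{M-T}{T}\right)=NdR_c\left(2-\rho^K\frac MT\right).$$
This proves (\ref{eq:few}), and also the upper bound stated for the undetermined cases.

\subsection{Converse for $T>M/2$ and $K(N-T)\ge M-T$}
Here $T_0=M-T$ and $b=s$. Put $\sigma=(2T-M)/(T-E)\in(0,1]$ and $x_\cS=h_\cS(T)-h_\cS(T_0)$. The interval $[T_0+1:N]$ contains $T-E$ nonincreasing increments, and the first $2T-M$ of them sum to $x_\cS$. This gives the upper bound below, and Lemma \ref{lem:rob} gives the lower bound:
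\begin{equation}\label{eq:sand2}
h_\cS(T_0)+x_\cS-se\ \le\ h^{[\theta]}_\cS(N)\ \le\ h_\cS(T_0)+\frac{x_\cS}{\sigma}.
\end{equation}
Let $\bar x_m$ and $\bar h_m$ be the averages of $x_\cS$ and $h_\cS(T_0)$ over all $\cS$ of size $m$, and put $c_m=\bar h_{m-1}-\bar h_m$. Insert (\ref{eq:sand2}) into Lemma \ref{lem:ent}(d), and average over $|\cS|=m-1$ and $\theta\notin\cS$. The result is
\begin{equation}\label{eq:rec2}
L_\epsilon-se\le c_m+\frac{\bar x_{m-1}}{\sigma}-\bar x_m,\qquad m\in[1:K].
\end{equation}

The sequence $c_m$ is nondecreasing. Indeed, since $T_0\le T$, we may compute it in the execution with desired index $1$. It is the average, over $|\cJ|=T_0$, $|\cS|=m-1$ and $k\notin\cS$, of
$$I(W_k;A_\cJ|W_\cS,Q^{[1]})=I(W_k;A_\cJ,W_\cS|Q^{[1]}).$$
This equality uses the independence of the messages, and its right side can only grow when $\cS$ is enlarged. The weights $\sigma^{m-1}$ are nonincreasing, so the weighted mean of the $c_m$ is at most their ordinary mean:
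$$\gamma(\sigma)\sum_{m=1}^K\sigma^{m-1}c_m\le\frac{\bar h_0-\bar h_K}{K}\le\frac{T_0(d-e)}{K}\le s(d-e).$$
The last step uses the hypothesis $Ks\ge M-T$.

Multiply (\ref{eq:rec2}) by $\gamma(\sigma)\sigma^{m-1}$ and sum. We have $\bar x_0\le(2T-M)d$, and $\bar x_K\ge0$ by Lemma \ref{lem:rob}. Therefore
$$L_\epsilon\le se+s(d-e)+\gamma(\sigma)(T-E)d=NdR_e.$$
This proves (\ref{eq:many}), and with it Theorem \ref{thm:robust}.\QED

\subsection{Proof of Corollary \ref{cor:byz}}
We show that at zero error, $B$ Byzantine answers are equivalent to $2B$ missing answers. The argument is the usual one from quantum error correction \cite{KL}.

Fix $\theta$, $\cN$ and a query of positive probability. Let $\tau$ and $\tau'$ be the honest answer states for two realizations of the messages that differ in $W_\theta$. A channel acting on a set $\cB\subseteq\cN$ maps $\tau_\cN$ to a state whose support lies in that of $\tau_{\cN\setminus\cB}\otimes I_\cB$, and the completely depolarizing channel fills this support. So zero-error decoding is possible exactly when
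$$\operatorname{Tr}\big[(\tau_{\cN\setminus\cB}\otimes I_\cB)(\tau'_{\cN\setminus\cB'}\otimes I_{\cB'})\big]=0$$
for all such $\tau,\tau'$ and all $\cB,\cB'\subseteq\cN$ of size $B$. This trace equals $\dim(A_{\cB\cap\cB'})\operatorname{Tr}[\tau_\cJ\tau'_\cJ]$, where $\cJ=\cN\setminus(\cB\cup\cB')$. The condition therefore says that $W_\theta$ can be decoded without error from every set of $N-2B$ answers. The two problems have the same zero-error schemes, and their rates differ by the factor $(N-2B)/N$.\QED

\section{Conclusion}
We determined the capacity of $T$-private information retrieval from entangled databases for every number of messages, databases and colluders. The converse makes no assumption of linearity or stabilizer structure, and it is met by a stabilizer scheme.

The proof also shows that the gain over (\ref{eq:classical}) comes entirely from entanglement. If the shared state is fully separable, then every increment $\Delta^{[\theta]}_\cS(j)$ is nonnegative. The term $be$ can then be dropped from (\ref{eq:affine}), and the bound becomes the classical capacity of \cite{SJ2}.

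Two questions remain open. The first is the robust capacity on the interval (\ref{eq:window}), between the range where a classical scheme is optimal and the range where our entangled scheme is optimal. The second is whether several rounds of interaction can increase (\ref{eq:main}), since our converse covers only one round.

\end{document}
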